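\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[authoryear,round]{natbib}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PR}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sig}{\mathbf\Sigma}
\newcommand{\Del}{\mathbf\Delta}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bD}{\mathbf D}
\newcommand{\bG}{\mathbf G}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bg}{\mathbf g}
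\newcommand{\bu}{\mathbf u}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\K}{\mathcal K}
\newcommand{\Nor}{\mathcal N}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cond}{\stackrel{\mathcal D}{\to}}
\newcommand{\conp}{\stackrel{\PR}{\to}}
\newcommand{\op}{o_{\PR}}
\newcommand{\Op}{\mathcal O_{\PR}}

\title{A Necessary and Sufficient Central Limit Theorem\\ for Two-Sample Covariance Inference in Elliptical Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine exactly when the statistic of \citet{LC}, which estimates the squared Frobenius distance between two covariance matrices, is asymptotically normal for elliptical data. The criterion applies to every centering and scaling, under the null hypothesis and under every alternative. It presupposes only a weak law of large numbers for the squared radii. No moment beyond the second is assumed, and the spectra, the dimension and the ratio of the sample sizes are unrestricted. The central limit theorem of \citet{D}, which requires sixteen moments, is a special case. As a consequence, the Li--Chen test is asymptotically exact at all levels if and only if the covariance matrix has no dominant eigenvalue and the average squared radii of the two samples differ by less than the parametric rate. We also give a dimension-free approximation that covers non-normal limits, and a multiplier test that has the correct asymptotic level for every covariance matrix, even for multivariate $t$ data with four degrees of freedom.
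\end{abstract}

\section{Introduction}

Consider two independent samples of sizes $n_1,n_2$ from $p$-dimensional populations with unknown means and covariance matrices $\Sig_1,\Sig_2$. A basic problem of multivariate analysis is to decide between
\begin{align}\label{hyp}
\mathsf H_0:\Sig_1=\Sig_2\qquad\text{and}\qquad\mathsf H_1:\Sig_1\ne\Sig_2 .
\end{align}
When $p$ is large, a standard procedure is that of \citet{LC}. It standardizes an unbiased estimator $T_n$ of $\|\Sig_1-\Sig_2\|_F^2$ and compares it with a normal quantile. This paper settles when the normal approximation of $T_n$ is correct for elliptical data.

\medskip\noindent\textbf{Elliptical data and the known limit theorem.}
A random vector follows an \emph{elliptical model} if
\begin{align}\label{EM}
\bx=\xi\,\Sig^{1/2}\bu+\boldsymbol\mu, \tag{EM}
\end{align}
where the direction $\bu$ is uniform on the unit sphere of $\R^p$, the radius $\xi\ge0$ is independent of $\bu$, and $\E\xi^2=p$. \citet[Theorem 2.1]{D} proved a central limit theorem (CLT) for $T_n$ in this model. Her assumptions include, or imply, that for the samples $i=1,2$,
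\begin{align}\label{old}
\Var\Big(\frac{\xi^2}{\sqrt p}\Big)\to\tau_i\in(0,\infty),\qquad
\E\Big|\frac{\xi^2-p}{\sqrt p}\Big|^8=o(p^2),\qquad
\|\Sig_i\|=o(\|\Sig_i\|_F),\qquad n_1\asymp n_2 ,
\end{align}
where $\|\cdot\|$ is the operator norm. Thus the radius has sixteen moments and concentrates at the Gaussian rate. This excludes every multivariate $t$ distribution with fixed degrees of freedom, as well as covariance matrices with a strong factor.

\medskip\noindent\textbf{Our contributions.}
\begin{enumerate}[label=(\roman*)]
\item Theorem \ref{main} gives a necessary and sufficient condition for $(T_n-b_n)/\sigma_n\cond\Nor(0,1)$, for arbitrary sequences $b_n$ and $\sigma_n$. None of the conditions \eqref{old} is assumed, and $T_n$ may have infinite variance. The theorem contains the CLT of \citet{D} and yields the exact range of validity of the Li--Chen test (Corollary \ref{cornull}).
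\item Theorem \ref{approx} approximates the law of $T_n$ given the radii by a Gaussian quadratic form. The error bound is non-asymptotic and depends only on the relative size of the largest radius.
\item We construct a multiplier test that has the correct asymptotic level for all covariance matrices, dimensions and ratios of sample sizes (Theorem \ref{boot}). It suffices that $\xi^4/p^2$ is uniformly integrable, and some laws with infinite fourth moment are covered as well.
\end{enumerate}

\noindent\textbf{Related work.}
\citet{LC} proved their CLT for models of independent component type with eight moments. Apart from \citet{D}, the results closest to ours are those of \citet{ZWZ}, for known means, and \citet{W}, for the full statistic $T_n$. They allow arbitrary spectra and obtain chi-square mixtures as null limits, which also shows when the null limit is normal within their class. Their data need not be elliptical. However, they assume comparable sample sizes and a uniform bound on the kurtosis of all centered quadratic forms, hence eight moments. Their critical values come from cumulant matching, and \citet{W} shows that his test has the wrong asymptotic level in a spiked model. \citet{SZ} study a multiplier bootstrap for a different, entrywise studentized statistic. For one-sample problems, the effect of scale mixtures on high-dimensional tests was studied by \citet{LY}.

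Approximations of general quadratic statistics by Gaussian quadratic forms are given by \citet{WX} and \citet{HLDG}; see \citet{HO} for lower bounds on the rate. These results require more than two moments of the kernel, which here means more than four moments of the data. We are not aware of an earlier necessary condition for the CLT for $T_n$ that is free of moment assumptions.

Several of our tools are classical. The form of our criterion follows Raikov's theorem on sums of independent variables \citep[\S28]{GK}. The Gaussian replacement is the invariance principle of \citet{R} and \citet{MOO}, in a vector form close to that of \citet{WX}. Deducing moment information from the weak convergence of a U-statistic by conditioning is an idea of \citet{GZ}, who treat a fixed kernel. The test combines the multiplier bootstrap of \citet{DM} with the $\mathcal U$-centering of \citet{SR}. The main new step is the proof of necessity, which transfers the Gaussian tails of the limit to each component of $T_n$ in turn.

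\medskip\noindent\textbf{Overview.}
Section \ref{method} defines the statistic and the tests, and Section \ref{theory} states the results. Section \ref{examples} works out three examples. The proofs are in Appendix \ref{proofs}, and auxiliary facts are collected in Appendix \ref{background}.

\section{Two-sample tests for elliptical covariance matrices}

\subsection{Methodology}\label{method}

We number the pooled observations $\bx_1,\dots,\bx_{n_1+n_2}$ and let $I_i$ be the index set of sample $i$. For $j\in I_i$ put $n_{(j)}=n_i$, and let $N=n_1n_2/(n_1+n_2)$. All parameters may depend on an index $n\to\infty$.

\medskip\noindent\emph{The statistic.}
Let $\sum^\star$ denote summation over distinct indices in $I_i$, and let $(n_i)_m$ be the falling factorial. Define
\begin{align*}
U_{n,i}&=\frac1{(n_i)_2}\sum\nolimits^\star(\bx_j^\top\bx_k)^2-\frac2{(n_i)_3}\sum\nolimits^\star\bx_j^\top\bx_k\bx_k^\top\bx_l+\frac1{(n_i)_4}\sum\nolimits^\star\bx_j^\top\bx_k\bx_l^\top\bx_m,\\
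\hat\Sig_i&=\frac1{n_i}\sum_{j\in I_i}\bx_j\bx_j^\top-\frac1{(n_i)_2}\sum\nolimits^\star\bx_j\bx_k^\top,\qquad\qquad
T_n=U_{n,1}+U_{n,2}-2\tr(\hat\Sig_1\hat\Sig_2).
\end{align*}
This is the statistic of \citet{LC} and \citet{D}. It is unchanged when either sample is shifted. The Li--Chen test rejects $\mathsf H_0$ when
\[
\hat{\mathcal T}_n=\frac{T_n}{2U_{n,1}/n_1+2U_{n,2}/n_2}
\]
exceeds the standard normal $(1-\alpha)$-quantile.

\medskip\noindent\emph{Estimating the null distribution.}
A symmetric array $A=(A_{jk})_{j\ne k}$ consists of two within-sample blocks and one cross block. Write $A_{j\cdot}$, $A_{\cdot k}$ and $A_{\cdot\cdot}$ for the row, column and total sums within a block, and define
\[
(\mathcal PA)_{jk}=\begin{cases}
A_{jk}-\dfrac{A_{j\cdot}+A_{\cdot k}}{n_i-2}+\dfrac{A_{\cdot\cdot}}{(n_i-1)(n_i-2)},& j,k\in I_i,\\[3mm]
A_{jk}-\dfrac{A_{j\cdot}}{n_2}-\dfrac{A_{\cdot k}}{n_1}+\dfrac{A_{\cdot\cdot}}{n_1n_2},& j\in I_1,\ k\in I_2 ,
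\end{cases}
\]
extended by symmetry. We apply $\mathcal P$ to the Gram array $\Gamma_{jk}=\bx_j^\top\bx_k$, square the entries, and apply $\mathcal P$ again. With independent standard normal multipliers $e_j$, independent of the data, put
\[
\hat H=\mathcal P\{(\mathcal P\Gamma)^{\circ2}\},\qquad T_n^*=\sum_{j\ne k}\frac{e_je_k\hat H_{jk}}{n_{(j)}n_{(k)}} .
\]

\noindent\emph{Test decision.}
The multiplier test rejects $\mathsf H_0$ at level $\alpha\in(0,1)$ if
\begin{align}\label{test}
\hat\pi_n:=\PR(T_n^*\ge T_n\mid\text{data})\le\alpha .
\end{align}

\subsection{Theoretical results}\label{theory}

\begin{assumption}\leavevmode
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} The observations are independent. Those of sample $i$ are identically distributed and satisfy $\bx_j=\xi_j\Sig_i^{1/2}\bu_j+\boldsymbol\mu_i$ as in \eqref{EM}, with $\Sig_i\ne\mathbf0$, $p\ge2$ and $n_i\ge4$.
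\item\label{A2} We have $n_1,n_2\to\infty$. With $r_j=\xi_j^2/p$, the averages $\bar r_i=n_i^{-1}\sum_{j\in I_i}r_j$ satisfy $\bar r_i\conp1$.
\end{enumerate}
\end{assumption}

\begin{remark}
Write $r^{(i)}$ for a generic $r_j$ with $j\in I_i$. Since $\E r^{(i)}=1$, the law of large numbers in \ref{A2} holds whenever $r^{(i)}$ is uniformly integrable in $n$. The dimension may be fixed or grow at any rate.
\end{remark}

We equip the symmetric $p\times p$ matrices with $\ip\bA\bB=\tr(\bA\bB)$ and define the linear maps
\[
\bB_i(\bA)=\Sig_i^{1/2}\bA\Sig_i^{1/2},\qquad
\K_i\bA=\frac{2p}{p+2}\Big(\Sig_i\bA\Sig_i-\frac{\ip{\Sig_i}\bA}p\Sig_i\Big).
\]
For $q,v\in[0,\infty)^2$, let
\begin{align}\label{Sdef}
\mathcal S^2(\bA;q,v)=\sum_{i=1,2}\Big\{4v_i\ip{\Sig_i}\bA^2+4q_i\ip\bA{\K_i\bA}+\frac8{n_i^2}\|\bB_i(\bA)\|_F^2\Big\}+2\tr\{(q_1\K_1+q_2\K_2)^2\}.
\end{align}
The traces $\tr(\K_i\K_l)$ are computed in Lemma \ref{LK}. Since the variance of $r^{(i)}$ may be infinite, we use medians and empirical second moments. Let $m_i$ be any median of the distribution of $\bar r_i$, and put
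\[
\Del=\Sig_1-\Sig_2,\quad\Del_*=m_1\Sig_1-m_2\Sig_2,\quad
q_i=\frac1{n_i^2}\sum_{j\in I_i}r_j^2,\quad v_i=\frac1{n_i^2}\sum_{j\in I_i}(r_j-m_i)^2 .
\]
Finally, define
\[
S_n=\mathcal S(\Del_*;q,v),\qquad
\Lambda_n=\sum_{i=1,2}\Big\{q_i\|\Sig_i\|^2+v_i\|\Sig_i\|_F^2+\frac{\|\bB_i(\Del_*)\|}{n_i}\Big\}.
\]
These quantities are random only through $q_i$ and $v_i$, which are sums of i.i.d.\ scalars.

\begin{theorem}\label{main}
Assume \ref{A1} and \ref{A2}, and let $b_n\in\R$ and $\sigma_n>0$ be deterministic. Then
\[
\frac{T_n-b_n}{\sigma_n}\cond\Nor(0,1)
\]
holds if and only if
\begin{align}\label{crit}
\frac{b_n-\|\Del_*\|_F^2}{\sigma_n}\to0,\qquad\frac{S_n}{\sigma_n}\conp1,\qquad\frac{\Lambda_n}{\sigma_n}\conp0 .
\end{align}
\end{theorem}

The proof is in Section \ref{pmain}. The three terms of $\Lambda_n$ correspond to three sources of chi-square fluctuations: a dominant eigenvalue, the spread of the radii, and the estimation of the means. When the radii concentrate in $L^2$, at any rate, the criterion takes a Lindeberg--Feller form. This corollary and the next are proved in Section \ref{pcor}.

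\begin{corollary}\label{corLF}
Assume \ref{A1}, \ref{A2} and $\theta_i:=\Var(r^{(i)})\to0$. Put
\[
\sigma_n=\mathcal S\big(\Del;(n_1^{-1},n_2^{-1}),(\theta_1/n_1,\theta_2/n_2)\big),\qquad
\zeta^{(i)}=\frac{\ip{\Sig_i}\Del(r^{(i)}-1)}{n_i\sigma_n}.
\]
Then $(T_n-\|\Del\|_F^2)/\sigma_n\cond\Nor(0,1)$ if and only if, for $i=1,2$ and all $\varepsilon>0$,
\begin{align}\label{LF}
\|\Sig_i\|^2+\|\bB_i(\Del)\|=o(n_i\sigma_n)\qquad\text{and}\qquad n_i\,\E\big[(\zeta^{(i)})^2;|\zeta^{(i)}|>\varepsilon\big]\to0 .
\end{align}
\end{corollary}

\begin{remark}
Corollary \ref{corLF} contains Theorem 2.1 of \citet{D}. Under \eqref{old} we have $p\to\infty$ and $\theta_i\sim\tau_i/p$. By Lemma \ref{LK}, $\sigma_n^2$ is then asymptotically equivalent to her variance
\[
\sum_{i=1,2}\Big\{\frac{4\|\Sig_i\|_F^4}{n_i^2}+\frac8{n_i}\|\bB_i(\Del)\|_F^2+\frac{4(\tau_i-2)}{pn_i}\ip{\Sig_i}\Del^2\Big\}+\frac{8\ip{\Sig_1}{\Sig_2}^2}{n_1n_2}.
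\]
Since $n_i\sigma_n\gtrsim\|\Sig_1\|_F^2+\|\Sig_2\|_F^2$, the first condition in \eqref{LF} holds. For the second, write $\zeta^{(i)}=t_nW/\sqrt{n_i}$ with $W=(\xi^2-p)/\sqrt p$. Then $t_n^2=\ip{\Sig_i}\Del^2/(pn_i\sigma_n^2)\lesssim\min(1,n_i/p)$, so $n_i\E(\zeta^{(i)})^4\lesssim\E W^4/p\to0$.
\end{remark}

Under the null hypothesis, the criterion splits into one condition on the spectrum and one on the radii.

\begin{corollary}[Exact range of the Li--Chen test]\label{cornull}
Assume \ref{A1}, \ref{A2} and $\Sig_1=\Sig_2=\Sig$. Then $U_{n,i}/\|\Sig\|_F^2\conp1$, and $\hat{\mathcal T}_n\cond\Nor(0,1)$ if and only if
\begin{align}\label{nullcrit}
\|\Sig\|=o(\|\Sig\|_F)\qquad\text{and}\qquad\sqrt N(\bar r_1-\bar r_2)\conp0 .
\end{align}
\end{corollary}

Next we describe $T_n$ without assuming \eqref{crit}. A subscript $r$ indicates conditioning on all radii. Put $\bD=\bar r_1\Sig_1-\bar r_2\Sig_2$, $\K=q_1\K_1+q_2\K_2$, $s_1=1$ and $s_2=-1$. Given the radii, let $\bG$ be a centered Gaussian symmetric matrix with covariance operator $\K$, and let $\bg_1,\bg_2\sim\Nor(\mathbf0,\mathbf I_p)$, all three independent. Define
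\begin{align*}
M_n&=\|\bD\|_F^2-\sum_{i=1,2}\frac{\|\Sig_i\|_F^2}{(n_i)_2}\sum_{j\in I_i}(r_j-\bar r_i)^2,\\
Q_n&=2\ip\bD\bG+\|\bG\|_F^2-\tr\K-\sum_{i=1,2}\frac{2s_i\bar r_i}{n_i-1}\big\{\bg_i^\top\bB_i(\bD)\bg_i-\tr\bB_i(\bD)\big\}.
\end{align*}

\begin{theorem}\label{approx}
Assume \ref{A1}, and let $\rho_n=\max_i\max_{j\in I_i}r_j^2/\sum_{k\in I_i}r_k^2$, with $0/0=1$. There is a universal constant $C$ such that
\[
\sup_{t\in\R}\big|\PR_r(T_n\le t)-\PR_r(M_n+Q_n\le t)\big|\le C\rho_n^{1/14}.
\]
\end{theorem}

The exponent $1/14$ also appears in \citet{HLDG} and \citet{W}, and we do not claim that it is optimal. Here the constant does not depend on any moment of the data. For the multiplier test we need one more condition.

\begin{assumption}\leavevmode
\begin{enumerate}[label=(A\arabic*),start=3]
\item\label{A3} For $i=1,2$ there are levels $\ell_i=\ell_i(n)$ such that, with $c_i=n_i^{-1}\E[(r^{(i)})^2;r^{(i)}\le\ell_i]$,
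\[
n_i\PR(r^{(i)}>\ell_i)\to0,\qquad\ell_i/n_i+\E[r^{(i)};r^{(i)}>\ell_i]=o(\sqrt{c_i}).
\]
\end{enumerate}
\end{assumption}

\begin{remark}\label{remUI}
If $(r^{(i)})^2$ is uniformly integrable, as it is under \eqref{old}, then \ref{A3} holds with $\ell_i=\varepsilon_n\sqrt{n_i}$, where $\varepsilon_n\to0$ slowly enough. In that case $n_ic_i=\E(r^{(i)})^2+o(1)$.
\end{remark}

\begin{proposition}\label{nulllaw}
Assume \ref{A1}--\ref{A3} and $\Sig_1=\Sig_2=\Sig$. Put $\bar c=c_1+c_2$ and $\gamma_n=\max\{0,1-1/(N\bar c)\}$. Let $\bG_0\sim\Nor(0,\K_1)$ and $Z,Z'\sim\Nor(0,1)$ be independent. Then the Kolmogorov distance between $T_n/\bar c$ and
\[
W_n=\|\sqrt{\gamma_n}\,Z'\Sig+\bG_0\|_F^2-\gamma_n\|\Sig\|_F^2-\tr\K_1
\]
tends to zero. If moreover $\|\Sig\|=o(\|\Sig\|_F)$ and $\gamma_n\to\gamma$, then $T_n/(\bar c\|\Sig\|_F^2)\cond2Z+\gamma(Z'^2-1)$.
\end{proposition}

\begin{theorem}[Level and power of the multiplier test]\label{boot}
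Assume \ref{A1}--\ref{A3}.
\begin{enumerate}[label=(\alph*)]
\item If $\Sig_1=\Sig_2$ for all large $n$, then $\PR(\hat\pi_n\le\alpha)\to\alpha$.
\item If $\|\Del\|_F^2/(c_1\|\Sig_1\|_F^2+c_2\|\Sig_2\|_F^2)\to\infty$, then $\PR(\hat\pi_n\le\alpha)\to1$.
\end{enumerate}
\end{theorem}

The last three results are proved in Section \ref{pboot}. In the setting of \citet{D}, her condition $\|\Del\|_F^2/\sigma_n\to\infty$ for consistency implies the condition in (b).

\section{Examples}\label{examples}

In the first two examples, $\Sig_1=\Sig_2=\Sig$ and $\|\Sig\|=o(\|\Sig\|_F)$.

\medskip\noindent\textbf{Multivariate $t$ data.}
Let both samples have $\nu>2$ degrees of freedom, so that $r^{(i)}=(\chi_p^2/p)(\nu-2)/\chi^2_\nu$ with independent chi-square variables. Then \ref{A2} holds. The proof of Corollary \ref{cornull} shows that \eqref{nullcrit} forces $Nv_i\conp0$. This fails for the smaller sample, because $r^{(i)}$ has a non-degenerate limit. Hence $\hat{\mathcal T}_n$ is not asymptotically standard normal for any $\nu$.

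For $\nu>4$, Remark \ref{remUI} gives $N\bar c\to(\nu-2)/(\nu-4)$, and Proposition \ref{nulllaw} yields
\[
\hat{\mathcal T}_n\cond\frac{(\nu-2)Z+Z'^2-1}{\nu-4}.
\]
For $\nu>8$ and $n_1\asymp n_2$, this example also falls within the framework of \citet{W}.

For $\nu=4$, we have $\PR(r^{(i)}>t)\asymp t^{-2}$ for $t\ge1$, uniformly in $p$. So \ref{A3} holds with $\ell_i=\sqrt{n_i}(\log n_i)^{1/4}$ and $c_i\asymp(\log n_i)/n_i$. The Li--Chen test then rejects with limiting probability $\PR(2Z+Z'^2>1)$, whatever the nominal level. The test \eqref{test} has asymptotic level $\alpha$ for all $\nu\ge4$, with or without the condition on $\Sig$. We make no claim about its level for $\nu<4$.

\medskip\noindent\textbf{A normal limit without fourth moments.}
Let $n_1=n_2=n$ and $r^{(i)}=1+\vartheta_n(R-1)$, where $0<\vartheta_n\le1$ and $R$ is Pareto with mean one and tail index $a\in(1,2)$. The data have infinite fourth moments for every $n$, and $n^{1-1/a}(\bar r_1-\bar r_2)/\vartheta_n$ has a non-degenerate stable limit. By Corollary \ref{cornull}, $\hat{\mathcal T}_n\cond\Nor(0,1)$ if and only if $\vartheta_n=o(n^{1/2-1/a})$.

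\medskip\noindent\textbf{Unbalanced samples.}
Let $r_j\equiv1$, $\Sig_1=\mathbf I_p$, $\Sig_2=p\mathbf I_p$, $n_2=p^2n_1$ and $p\to\infty$. Corollary \ref{corLF} gives a CLT with $\sigma_n^2\sim8p^3/n_1^2$. This variance comes from the term $8\|\bB_1(\Del)\|_F^2/n_1^2$ in \eqref{Sdef}. That term is due to the estimation of $\boldsymbol\mu_1$ and is negligible under \eqref{old}.

\appendix
\section{Proofs of main results}\label{proofs}

In the appendices, $a\lesssim b$ means $a\le Cb$ for a universal constant $C$. We write $\|X\|_r=(\E_rX^2)^{1/2}$ and $w_i=\|\Sig_i\|_F$. A sequence $X_n$ is called \emph{light} if, for some $C<\infty$,
\[
\limsup_{n\to\infty}\PR(|X_n|>t)\le Ce^{-t^2/C}\qquad\text{for all }t>0 .
\]
Light sequences are tight, and sums of light sequences are light. To prove a convergence statement, it suffices to show that every subsequence has a further subsequence along which it holds. We therefore pass to subsequences freely.

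\subsection{Proof of Theorem \ref{main}}\label{pmain}

\noindent\textbf{Reduction of $T_n$.}
By shift invariance we take $\boldsymbol\mu_1=\boldsymbol\mu_2=\mathbf0$. For $j\in I_i$ put
\[
\by_j=\sqrt p\,\Sig_i^{1/2}\bu_j,\qquad\bY_j=\by_j\by_j^\top-\Sig_i,\qquad a_j=r_j/n_i,\qquad\bZ_j=s_ia_j\bY_j .
\]
Then $\bx_j=\sqrt{r_j}\,\by_j$, and $\bY_j$ is centered with covariance operator $\K_i$ by Lemma \ref{LK}. Define
\[
h_i=\max_{j\in I_i}a_j,\qquad\eta=\max_ih_iw_i,\qquad\kappa=q_1w_1^2+q_2w_2^2 .
\]
We will use the elementary relations
\begin{gather}
\bar r_i/n_i\le h_i\le\sqrt{q_i}\le\sqrt{n_i}\,h_i,\qquad\bar r_i^2/n_i\le q_i\le h_i\bar r_i,\qquad\eta^2\le\kappa,\label{elem}\\
\frac1{n_i^2}\sum_{j\in I_i}(r_j-t)^2=q_i-\frac{t(2\bar r_i-t)}{n_i}\qquad(t\in\R).\label{ident}
\end{gather}
Lemma \ref{LK} gives $\kappa^2/8\le\tr\K^2\le4\kappa^2$. Under \ref{A2} we have $m_i\to1$, and $h_i\conp0$ by Lemma \ref{Lsum}(a).

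Given the radii, the leading part of $T_n-M_n$ is
\[
F_n=2\sum_j\ip\bD{\bZ_j}+\sum_{j\ne k}\ip{\bZ_j}{\bZ_k}-\sum_{i=1,2}\frac{2s_i}{(n_i)_2}\sum_{j\ne k\in I_i}\bx_j^\top\bD\bx_k .
\]
We call the terms of the last two sums \emph{bilinear}. Put
\begin{gather*}
\varsigma^2=\E_rQ_n^2=4\ip\bD{\K\bD}+2\tr\K^2+\sum_i\frac{8\bar r_i^2}{(n_i-1)^2}\|\bB_i(\bD)\|_F^2,\\
\iota_0^2=\eta^2\kappa+\sum_i\frac{h_i\bar r_i}{n_i^2}\|\bB_i(\bD)\|_F^2,\qquad\iota^2=\iota_0^2+\sum_ih_i^2\ip\bD{\K_i\bD}.
\end{gather*}
By definition $h_i^2\le\rho_nq_i$, and \eqref{elem} then gives $h_i\le\rho_n\bar r_i$. Therefore
\begin{align}\label{iota}
\iota_0^2\le\iota^2\lesssim\rho_n\varsigma^2\le\varsigma^2 .
\end{align}
The next two lemmas are proved in Section \ref{plem}. They need only \ref{A1}, and they remain true if one of the covariance matrices is zero.

\begin{lemma}\label{Lexp}
We have $\E_rT_n=M_n$ and $\|T_n-M_n-F_n\|_r\lesssim\eta\sqrt\kappa$. Moreover, for $i=1,2$,
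\[
\|T_n-M_n\|_r^2\ge\frac{w_i^4}2\sum_{j\ne k\in I_i}a_j^2a_k^2 .
\]
\end{lemma}

\begin{lemma}\label{Lgauss}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item The sum of the bilinear terms of $F_n$ that involve an index from a given set $J$ has $\|\cdot\|_r$-norm $\lesssim\sqrt{|J|}\,\iota_0$.
\item We have $\big|\|T_n-M_n\|_r-\varsigma\big|\lesssim\iota_0$. In particular, $\|T_n-M_n\|_r\lesssim\varsigma$.
\item For $\varphi\in C_b^3(\R)$, we have $|\E_r\varphi(T_n)-\E_r\varphi(M_n+Q_n)|\lesssim\|\varphi'\|_\infty\iota+\|\varphi'''\|_\infty\iota\varsigma^2$.
\end{enumerate}
\end{lemma}

\noindent\textbf{Preparations.}
Multiplying all observations by $\sigma_n^{-1/4}$, we may assume $\sigma_n=1$. Put
\[
d_i=\ip{\Sig_i}{\Del_*},\quad\beta_i^2=\ip{\Del_*}{\K_i\Del_*},\quad\delta_i=w_i(\bar r_i-m_i),\quad L_i=2s_id_i(\bar r_i-m_i),\quad b_n'=\|\Del_*\|_F^2-b_n .
\]
Both $\delta_i$ and $L_i$ have median zero and are sums of $n_i$ i.i.d.\ terms. The corresponding sums of squares are $w_i^2v_i$ and $4d_i^2v_i$. With $\varrho=\ip{\Sig_1}{\Sig_2}/(w_1w_2)\in[0,1]$, expanding $\bD$ around $\Del_*$ gives
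\begin{align}\label{Mexp}
M_n-b_n=b_n'+L_1+L_2+\delta_1^2+\delta_2^2-2\varrho\delta_1\delta_2-\sum_i\frac{n_iw_i^2v_i-\delta_i^2}{n_i-1}.
\end{align}

Suppose for the moment that
\begin{align}\label{small}
\kappa=\Op(1)\qquad\text{and}\qquad w_i^2v_i\conp0\quad(i=1,2).
\end{align}
Then $\delta_i\conp0$ by Lemma \ref{Lsum}(c), so $\|\bD-\Del_*\|_F\conp0$. Also $w_i^2/n_i$ is bounded, by \eqref{elem}. Lemma \ref{LK} now gives
\begin{align}\label{comp}
\sqrt{q_i}\,\big|\ip\bD{\K_i\bD}^{1/2}-\beta_i\big|\conp0,\qquad\|\bB_i(\bD)-\bB_i(\Del_*)\|_F/n_i\conp0 .
\end{align}
Consequently, with $\varsigma_*^2=S_n^2-4\sum_id_i^2v_i$,
\begin{align}\label{comp2}
M_n-b_n=b_n'+L_1+L_2+\op(1),\qquad\varsigma=(1+\op(1))\varsigma_*+\op(1).
\end{align}
Given the radii, diagonalization puts $Q_n$ in the form of Lemma \ref{Lquad}. Its quadratic coefficients are the eigenvalues of $\K$ and of $-2s_i\bar r_i\bB_i(\bD)/(n_i-1)$. Let $\lambda_n^*$ be their largest absolute value. Since $\|\K\|\asymp\sum_iq_i\|\Sig_i\|^2$ by Lemma \ref{LK}, relation \eqref{comp} shows that under \eqref{small},
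\begin{align}\label{top}
\lambda_n^*\conp0\quad\Longleftrightarrow\quad\Lambda_n\conp0 .
\end{align}

We record one more implication. Suppose that $\iota\conp0$, $\lambda_n^*\conp0$, $\varsigma^2\conp\gamma_0$ and $M_n-b_n\cond\Nor(b',\gamma)$ for constants $\gamma_0,b',\gamma$. By Lemmas \ref{Lgauss}(c) and \ref{Lquad}(a), $\E_re^{\mathrm it(T_n-M_n)}\conp e^{-\gamma_0t^2/2}$. As $M_n$ is a function of the radii, it follows that
\begin{align}\label{concl}
T_n-b_n\cond\Nor(b',\gamma_0+\gamma).
\end{align}

\noindent\textbf{Sufficiency.}
Assume \eqref{crit}. Then \eqref{small} holds and $\lambda_n^*\conp0$. Each of $w_i^2q_i$, $\beta_i^2q_i$ and $4d_i^2v_i$ is a sum of nonnegative i.i.d.\ terms. Each is light, because $S_n\conp1$. By Lemma \ref{Lsum}(b), their largest summands tend to zero in probability, so $\eta\conp0$ and $h_i\beta_i\conp0$. Together with \eqref{comp}, $h_i\conp0$ and the boundedness of $\|\bB_i(\Del_*)\|_F/n_i$, this gives $\iota\conp0$.

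By Lemma \ref{Lsum}(a), we may assume $4d_i^2v_i\conp\gamma_i$ for constants $\gamma_i$. Then $L_i\cond\Nor(0,\gamma_i)$ by Lemma \ref{Lsum}(c). By \eqref{comp2}, $M_n-b_n\cond\Nor(0,\gamma_1+\gamma_2)$ and $\varsigma^2\conp1-\gamma_1-\gamma_2$. The claim follows from \eqref{concl}.

\medskip\noindent\textbf{Necessity.}
Assume $T_n-b_n\cond Z\sim\Nor(0,1)$.

\smallskip\noindent\emph{Step 1: The conditional norm is light.}
Let $A_n=\|T_n-b_n\|_r$. Given the radii, $T_n-b_n$ is a polynomial of the type considered in Lemma \ref{Lhyp}. Thus $\PR_r(|T_n-b_n|\ge A_n/2)\ge c_0$, and
\[
\PR(A_n>2t)\le c_0^{-1}\PR(|T_n-b_n|>t).
\]
So $A_n$ is light. Since $A_n^2=(M_n-b_n)^2+\|T_n-M_n\|_r^2$, the sequence $M_n-b_n$ is light too.

\smallskip\noindent\emph{Step 2: The sums $w_i^2q_i$ concentrate.}
Write $q_i=q'+q''$, where $q'$ contains $\lfloor n_i/2\rfloor$ of the summands $a_j^2$. The two parts are independent, and $q''$ is stochastically at least as large as $q'$. Lemma \ref{Lexp} gives $w_i^4q'q''\le A_n^2$, whence
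\[
\PR(w_i^2q'>t)^2\le\PR(A_n>t).
\]
So $w_i^2q'$ is light. Three sets of size $\lfloor n_i/2\rfloor$ cover $I_i$, and therefore $w_i^2q_i$ is light.

By Lemma \ref{Lsum}(a) and (b), $\eta\conp0$, and we may assume that each $w_i^2q_i$ converges in probability to a constant. By \eqref{elem}, $w_i^2/n_i$ is bounded, and we may assume that it converges. Now \eqref{ident} with $t=m_i$ shows that $w_i^2v_i\conp\gamma_i'$ for some constant $\gamma_i'$. Lemma \ref{Lsum}(c) gives $\delta_i\cond\Nor(0,\gamma_i')$.

\smallskip\noindent\emph{Step 3: The conditional mean is asymptotically normal.}
If $X,X'$ are independent and $X'$ has median zero, then
\begin{align}\label{med}
\PR(|X|>t)\le2\PR(|X+X'|>t).
\end{align}
By \eqref{Mexp} and Steps 1 and 2, $b_n'+L_1+L_2$ is tight. By \eqref{med}, so is $b_n'+L_i$ for each $i$. Its median $b_n'$ is therefore bounded, and $L_1,L_2$ are tight.

Suppose that $\gamma_1'>0$. Since $L_1=(2d_1/w_1)\delta_1$ is tight, $d_1/w_1$ is bounded. Along a subsequence, the deterministic coefficients in \eqref{Mexp} converge and $(\delta_2,L_2)$ converges in law. Hence
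\[
M_n-b_n\cond\delta^2+X\delta+X',
\]
where $\delta\sim\Nor(0,\gamma_1')$ is independent of $(X,X')$. By Lemma \ref{Lquad}(b), applied conditionally on $(X,X')$, the tail of this limit is bounded below by an exponential function. This contradicts Step 1. Thus $\gamma_1'=0$, and likewise $\gamma_2'=0$.

We have proved \eqref{small}, so \eqref{comp}--\eqref{top} apply. By \eqref{comp2} and \eqref{med}, each $L_i$ is light. By Lemma \ref{Lsum}, and since $L_i$ has median zero, we may assume
\begin{align}\label{step3}
L_i\cond\Nor(0,\gamma_i),\quad4d_i^2v_i\conp\gamma_i,\quad b_n'\to b',\quad M_n-b_n\cond\Nor(b',\gamma_1+\gamma_2).
\end{align}

\noindent\emph{Step 4: No single direction is influential.}
We have $\iota_0^2\lesssim\eta^2\kappa+\varsigma^2\max_i(h_i/\bar r_i)$, so $\iota_0=\op(1)(1+\varsigma)$. Lemma \ref{Lgauss}(b) gives $\varsigma\le A_n+\op(1)(1+\varsigma)$. Hence $\varsigma$ and $\varsigma_*$ are tight, and $\iota_0\conp0$.

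We claim that $h_i\beta_i\conp0$. If not, there are $\varepsilon,\pi_0>0$ such that $n_i\PR(a_j\beta_i>\varepsilon)\ge\pi_0$ for $j\in I_i$ along a subsequence. Fix $k\in\mathbb N$, and let $\Omega_k$ be the event that $a_j\beta_i>\varepsilon$ for at least $k$ indices $j\in I_i$. By the Poisson limit theorem,
\[
\liminf_n\PR(\Omega_k)\ge e^{-\pi_0}\pi_0^k/k! .
\]
On $\Omega_k$, let $J$ consist of the first $k$ such indices. This set depends only on the radii. By Lemmas \ref{Lexp} and \ref{Lgauss}(a),
\[
T_n-b_n=\sum_{j\in J}2\ip\bD{\bZ_j}+X+R,\qquad\|R\|_r\lesssim\sqrt k\,\iota_0\conp0,
\]
where $X$ does not depend on $(\bu_j)_{j\in J}$.

Given the radii, the $k$ summands are centered, independent of each other and independent of $X$. By \eqref{comp}, their standard deviations are at least $\varepsilon$, outside an event of vanishing probability. By Lemma \ref{Lhyp}, with conditional probability at least $c_0^k$ they all have modulus at least $c_0\varepsilon$ and the same sign as $X$ (positive if $X=0$). Letting $n\to\infty$, we obtain
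\[
\PR(|Z|\ge c_0\varepsilon k-1)\ge e^{-\pi_0}(c_0\pi_0)^k/k! .
\]
The logarithm of the left side is of order $-k^2$, and that of the right side is of order $-k\log k$. This is a contradiction for large $k$, and the claim follows.

By \eqref{comp}, we now have $\iota\conp0$. The sum $\beta_i^2q_i$ is tight and its largest summand tends to zero. By Lemma \ref{Lsum}(a), we may assume that it converges in probability to a constant. We may also assume that the bounded sequences $\|\bB_i(\Del_*)\|_F/n_i$ and $\tr(\K_i\K_l)/(w_i^2w_l^2)$ converge. Together with Step 2 and \eqref{comp2}, this gives $\varsigma_*^2\conp\gamma_0$ and $\varsigma^2\conp\gamma_0$ for a constant $\gamma_0$.

\smallskip\noindent\emph{Step 5: There is no chi-square component.}
By Step 4 and Lemma \ref{Lgauss}(c), $M_n-b_n+Q_n\cond Z$. Suppose that $\PR(\lambda_n^*\ge\varepsilon)\ge\pi_0>0$ along a subsequence. Lemma \ref{Lquad}(b), applied given the radii, then yields
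\[
\PR(|Z|>t)\ge\pi_0C^{-1}e^{-Ct/\varepsilon}\qquad\text{for all }t>0,
\]
which is false. So $\lambda_n^*\conp0$, and $\Lambda_n\conp0$ by \eqref{top}.

Finally, \eqref{step3} and \eqref{concl} show that $T_n-b_n\cond\Nor(b',\gamma_0+\gamma_1+\gamma_2)$. Therefore $b'=0$ and $S_n^2\conp\gamma_0+\gamma_1+\gamma_2=1$. This proves \eqref{crit}.\qed

\subsubsection{Proofs of Lemma \ref{Lexp} and Lemma \ref{Lgauss}}\label{plem}

\begin{proof}[Proof of Lemma \ref{Lexp}]
We multiply out $\tr(\hat\Sig_1\hat\Sig_2)$ and group the terms of $T_n$ by the number of distinct indices.

\emph{Two indices.} Substitute $\bx_j\bx_j^\top=r_j(\Sig_i+\bY_j)$. These terms then add up to $M_n$, plus the first two sums in $F_n$, plus
\[
-2\sum_i\sum_{j\in I_i}\frac{r_j-\bar r_i}{n_i-1}a_j\ip{\Sig_i}{\bY_j}+\sum_i\frac1{n_i-1}\sum_{j\ne k\in I_i}\ip{\bZ_j}{\bZ_k}.
\]
We have $|r_j-\bar r_i|/(n_i-1)\le2h_i$. By Lemma \ref{LK} and \eqref{elem}, the squared norm of this remainder is $\lesssim\sum_i(h_i^2q_i+q_i^2/n_i^2)w_i^4\lesssim\eta^2\kappa$.

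\emph{Three indices.} These terms add up to
\[
-\sum_i\frac2{(n_i)_2}\sum_{j\ne l\in I_i}\bx_j^\top\Big\{\frac1{n_i-2}\sum_{k\in I_i\setminus\{j,l\}}\bx_k\bx_k^\top-\frac1{n_{3-i}}\sum_{k\in I_{3-i}}\bx_k\bx_k^\top\Big\}\bx_l .
\]
The matrix in braces equals
\[
s_i\bD+f_{jl}\Sig_i+\sum_{k\ne j,l}f_ka_k\bY_k,\qquad f_{jl}=\frac{2\bar r_i-r_j-r_l}{n_i-2},\quad f_k\in\Big\{\frac{n_i}{n_i-2},-1\Big\},
\]
so $|f_{jl}|\le4h_i$ and $|f_k|\le2$. The part $s_i\bD$ gives the last sum in $F_n$.

In the rest, the summand for $\{j,l\}$ is odd in $\by_j$ and in $\by_l$, and even in all other vectors. Different unordered pairs are therefore orthogonal. For a fixed pair, the terms with different $k$ are orthogonal, and for $k\in I_{i'}$ Lemma \ref{LK} gives
\[
\E(\by_j^\top\bY_k\by_l)^2=\E\|\bB_i(\bY_k)\|_F^2\le\E(\by_k^\top\Sig_i\by_k)^2\le3w_i^2w_{i'}^2 .
\]
Also $\E(\by_j^\top\Sig_i\by_l)^2\le w_i^4$. So the rest has squared norm $\lesssim\sum_i(\bar r_i/n_i)^2w_i^2(h_i^2w_i^2+\kappa)\lesssim\eta^2\kappa$.

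\emph{Four indices.} By parity, summands with different index sets are orthogonal, and each index set occurs at most $24$ times. For $j\ne k$ with $j\in I_i$ and $k\in I_{i'}$, we have $\E(\by_j^\top\by_k)^2\le w_iw_{i'}$. So these terms have squared norm $\lesssim\max_i(\bar r_iw_i/n_i)^4\le\eta^2\kappa$.

All terms other than $M_n$ have conditional mean zero, so the first two assertions follow. The part $\frac{n_i}{n_i-1}\sum_{j\ne k\in I_i}\ip{\bZ_j}{\bZ_k}$ of $T_n-M_n$ is orthogonal to all other terms above. Its squared norm is at least $2\tr(\K_i^2)\sum_{j\ne k\in I_i}a_j^2a_k^2$. The lower bound follows from $\tr\K_i^2\ge w_i^4/4$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lgauss}]
Bilinear terms with different unordered index pairs are orthogonal. By parity, so are the two types of terms for the same pair. The terms involving a fixed $j\in I_i$ thus have total squared norm at most
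\[
4a_j^2\tr(\K_i\K)+\frac{16a_j\bar r_i}{(n_i-1)^2}\|\bB_i(\bD)\|_F^2\lesssim\iota_0^2 .
\]
This proves (a). Adding the linear term shows that the influence of each index on $F_n$, in the sense of Lemma \ref{Linv}, is $\lesssim\iota^2$.

The vectors $(\bY_j,\by_j)$ satisfy the kurtosis condition of Lemma \ref{Linv}, by Lemma \ref{Lhyp}. Their two components are uncorrelated. Let $F_n^G$ be obtained from $F_n$ by replacing them with independent $\bG_j\sim\Nor(0,\K_i)$ and $\Sig_i^{1/2}\bz_j$, where $\bz_j\sim\Nor(\mathbf0,\mathbf I_p)$. We realize $Q_n$ with
\[
\bG=\sum_i\sum_{j\in I_i}s_ia_j\bG_j,\qquad\bg_i=(n_i\bar r_i)^{-1/2}\sum_{j\in I_i}\sqrt{r_j}\,\bz_j .
\]
If $\bar r_i=0$, the corresponding terms vanish. Then
\[
F_n^G-Q_n=\sum_i\sum_{j\in I_i}\Big[-a_j^2\big\{\|\bG_j\|_F^2-\tr\K_i\big\}+\frac{2s_ia_j}{n_i-1}\big\{\bz_j^\top\bB_i(\bD)\bz_j-\tr\bB_i(\bD)\big\}\Big].
\]
Its squared norm is $\lesssim\sum_i\{h_i^2q_iw_i^4+q_i\|\bB_i(\bD)\|_F^2/n_i^2\}\le\iota_0^2$. Since $\|F_n\|_r=\|F_n^G\|_r$, part (b) follows from Lemma \ref{Lexp} and \eqref{iota}. We also get $\|F_n\|_r\lesssim\varsigma$. For (c), compare $T_n-M_n$ with $F_n$ by Lemma \ref{Lexp}, then $F_n$ with $F_n^G$ by Lemma \ref{Linv}, and then $F_n^G$ with $Q_n$ by the last bound.
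\end{proof}

\subsection{Proofs of Corollary \ref{corLF} and Corollary \ref{cornull}}\label{pcor}

\begin{proof}[Proof of Corollary \ref{corLF}]
Rescale so that $\sigma_n=1$. Then $w_i^2/n_i$ and $\theta_i\ip{\Sig_i}\Del^2/n_i$ are bounded. A median lies within one standard deviation of the mean, so $|m_i-1|\le\sqrt{\theta_i/n_i}$. It follows that $\|\Del_*-\Del\|_F\to0$ and $\E[w_i^2v_i]\le2w_i^2\theta_i/n_i\to0$. Also $n_iq_i\conp1$, by \eqref{ident} with $t=1$. Hence replacing $\Del_*$ by $\Del$ changes $S_n$ and $\Lambda_n$ by $\op(1)$. In particular, $\Lambda_n\conp0$ is equivalent to the first condition in \eqref{LF}.

For $j\in I_i$ let $\zeta_j=\ip{\Sig_i}\Del(r_j-1)/n_i$, and let $V=\sum_j\zeta_j^2$, so that $\E V\le1/4$. Replacing $m_i$ by $1$ changes $\sqrt{v_i}$ by at most $\sqrt{\theta_i}/n_i$. Therefore
\[
S_n^2=1+4(V-\E V)+\op(1).
\]

Suppose that the Lindeberg condition in \eqref{LF} holds. Then $V-\E V\conp0$. Moreover, every subsequential limit of $\sum_{j\in I_i}\zeta_j$ is centered normal, so its median $\ip{\Sig_i}\Del(m_i-1)$ tends to zero. This gives $\|\Del_*\|_F^2-\|\Del\|_F^2\to0$, and sufficiency follows from Theorem \ref{main}.

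Conversely, the CLT implies $\Lambda_n\conp0$ and $V-\E V\conp0$ by Theorem \ref{main}. Since $V\ge0$ and $\E V$ is bounded, the latter convergence holds in $L^1$, so $V$ is uniformly integrable. Lemma \ref{Lsum}(b), applied to each sample, gives $\max_j|\zeta_j|\conp0$. Hence $\E[V;\max_j|\zeta_j|>\varepsilon]\to0$, which implies the Lindeberg condition.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cornull}]
Rescale so that $\|\Sig\|_F=1$. If the other sample is set to zero, $T_n$ becomes $U_{n,i}$. Lemmas \ref{Lexp} and \ref{Lgauss}(b) then give
\[
\|U_{n,i}-\bar r_i^2\|_r\lesssim\bar r_i\sqrt{q_i}+q_i .
\]
As $q_i\le h_i\bar r_i\conp0$, we obtain $U_{n,i}\conp1$. It remains to apply Theorem \ref{main} with $b_n=0$ and $\sigma_n=2/N$.

By \eqref{med}, the second condition in \eqref{nullcrit} holds if and only if $\sqrt N(\bar r_i-m_i)\conp0$ for both $i$ and $\sqrt N(m_1-m_2)\to0$. By Lemma \ref{Lsum}(c), this is equivalent to
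\begin{align}\label{nulleq}
N(v_1+v_2)\conp0\qquad\text{and}\qquad N\|\Del_*\|_F^2\to0 .
\end{align}
Condition \eqref{crit} implies \eqref{nulleq}. It also implies $\|\Sig\|\to0$, because $N(q_1+q_2)\ge\min_i\bar r_i^2$.

Conversely, assume \eqref{nulleq} and $\|\Sig\|\to0$. Then $N(q_1+q_2)\conp1$ by \eqref{ident}. Moreover $p\ge\|\Sig\|^{-2}\to\infty$ and $\tr\Sig^4\to0$, so $\tr\K_1^2\to2$ by Lemma \ref{LK}. The terms of $S_n^2$ that contain $\Del_*$ are $\Op(N^{-1})\|\Del_*\|_F^2=\op(N^{-2})$. Hence $NS_n\conp2$ and $N\Lambda_n\conp0$, and \eqref{crit} holds.
\end{proof}

\subsection{Proofs of Theorem \ref{approx}, Proposition \ref{nulllaw} and Theorem \ref{boot}}\label{pboot}

\begin{proof}[Proof of Theorem \ref{approx}]
We may assume $\rho_n<1$, so that $\varsigma>0$. For $\varepsilon\in(0,1]$, approximate the indicator of $(-\infty,t]$ from above and below by smooth functions with transition width $\varepsilon\varsigma$. By Lemma \ref{Lgauss}(c), \eqref{iota} and Lemma \ref{Lquad}(c), the Kolmogorov distance is $\lesssim\sqrt{\rho_n}\,\varepsilon^{-3}+\sqrt\varepsilon$. Take $\varepsilon=\rho_n^{1/7}$.
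\end{proof}

\begin{proof}[Proof of Proposition \ref{nulllaw}]
We first draw some consequences of \ref{A3} that do not use $\mathsf H_0$. For $j\in I_i$ put $r_j'=r_j\mathbf1\{r_j\le\ell_i\}$ and $m_i'=\E r_j'$. With probability tending to one, $r_j'=r_j$ for all $j$. Since $c_i\le\ell_i/n_i=o(\sqrt{c_i})$, we have $c_i\to0$. Moreover, $m_i'=1-o(\sqrt{c_i})$ and $n_ic_i\ge m_i'^2\to1$. The truncated version of $q_i$ has mean $c_i$ and variance at most $(\ell_i/n_i)^2c_i=o(c_i^2)$. Using also \eqref{ident}, we obtain
\begin{align}\label{A3cons}
\frac{q_i}{c_i}\conp1,\quad\rho_n\conp0,\quad\bar r_i-1=\Op(\sqrt{c_i}),\quad\frac1{n_i^2}\sum_{j\in I_i}(r_j-t_n)^2=c_i-\frac1{n_i}+\op(c_i)
\end{align}
for every sequence $t_n\conp1$.

Now let $\Sig_1=\Sig_2=\Sig$ and rescale so that $\|\Sig\|_F=1$. By Lemma \ref{LK}, the pair $(\ip\Sig{\bG_0},\|\bG_0\|_F^2-\tr\K_1)$ is tight. We may assume that it converges in law and that $\gamma_n\to\gamma$. Then $W_n$ converges in law to some $W$. Since $\Var W_n\ge2\tr\K_1^2\ge1/2$, Lemma \ref{Lquad}(c) shows that $W$ has a continuous distribution function.

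Put $z=\bar r_1-\bar r_2$ and $\bar q=q_1+q_2$. Lindeberg's theorem for the truncated radii gives $z/\sqrt{\bar c}\cond\sqrt\gamma\,Z'$. We have $\bD=z\Sig$, and we may take $\bG=\sqrt{\bar q}\,\bG_0$ with $\bG_0$ independent of the radii. The last sum in $Q_n$ has conditional norm $\Op(|z|/N)=\op(\bar c)$. By \eqref{A3cons} with $t_n=\bar r_i$,
\[
M_n+Q_n=z^2-\gamma\bar c+2z\sqrt{\bar q}\,\ip\Sig{\bG_0}+\bar q\,(\|\bG_0\|_F^2-\tr\K_1)+\op(\bar c).
\]
Hence $(M_n+Q_n)/\bar c\cond W$, and $T_n/\bar c\cond W$ by Theorem \ref{approx}. As the limit is continuous, the first assertion follows.

If $\|\Sig\|\to0$, then $\|\K_1\|\to0$ and $\tr\K_1^2\to2$. So $\ip\Sig{\bG_0}\conp0$, and $\|\bG_0\|_F^2-\tr\K_1\cond2Z$ by Lemma \ref{Lquad}(a). This gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{boot}]
Call an array \emph{additive} if it has the form $f_j+f_k$ on each within-sample block and $f_j'+f_k''$ on the cross block. Direct calculation shows that $\mathcal PA$ has zero row and column sums in each block, and $A-\mathcal PA$ is additive. So, on each block, $\mathcal P$ is the orthogonal projection whose kernel consists of the additive arrays. On block $(i,l)$ this kernel has dimension at most $n_i+n_l$.

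Shifting the samples changes $\Gamma$ by an additive array, so we may take $\boldsymbol\mu_i=\mathbf0$. In the analysis of $T_n^*$ we may also replace each $r_j$ by $r_j'$, and we do so without changing the notation. Put $\kappa_0=c_1w_1^2+c_2w_2^2$ and
\[
\bX_j=\frac{\bx_j\bx_j^\top-m_i'\Sig_i}{n_i}\quad(j\in I_i),\qquad H_{jk}=n_{(j)}n_{(k)}\ip{\bX_j}{\bX_k},\qquad T_n^\circ=\sum_{j\ne k}\ip{e_j\bX_j}{e_k\bX_k}.
\]

\emph{Step 1: Removing the centering.} Fix a block $(i,l)$ and put $\omega=n_in_lc_ic_lw_i^2w_l^2$. Two applications of Lemma \ref{LK} give $\E\Gamma_{jk}^4\le9\omega$. The array $\Gamma^{\circ2}-H$ is additive, and $H_{jk}$ is the degenerate Hoeffding projection of $\Gamma_{jk}^2$. The entries of $H$ for distinct unordered pairs are thus centered and uncorrelated, with a common variance of at most $9\omega$. It follows that $\mathcal P(\Gamma^{\circ2})-H=\mathcal PH-H$ has expected sum of squares $\lesssim(n_i+n_l)\omega$ on the block.

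Each entry of $\Gamma-\mathcal P\Gamma$ is a combination, with bounded coefficients, of a row mean, a column mean and the grand mean. Given $\bx_j$, the mean of row $j$ is an average of at least $N/2$ centered i.i.d.\ variables. Its fourth moment is therefore $\lesssim\omega/N^2$. The same holds for column means and, by Jensen's inequality, for the grand mean. The Cauchy--Schwarz inequality now gives
\[
\E\{(\mathcal P\Gamma)_{jk}^2-\Gamma_{jk}^2\}^2\lesssim\omega/N .
\]
Since $\mathcal P$ is a contraction, $\hat H-H$ has expected sum of squares $\lesssim n_in_l\omega/N$ on the block. Dividing by $(n_in_l)^2$ and summing over the blocks, we get
\begin{align}\label{bootvar}
\E(T_n^*-T_n^\circ)^2\lesssim\kappa_0^2/N,\qquad\E(T_n^\circ)^2\lesssim\kappa_0^2 .
\end{align}

\emph{Step 2: Level.} Take $\|\Sig\|_F=1$, so that $\kappa_0=\bar c$, and work along a subsequence as in the proof of Proposition \ref{nulllaw}. We use the two-copy argument of \citet{H}. Let $T_n^{*\prime}$ and $T_n^{\circ\prime}$ be formed from the same data and new multipliers $e_j'$.

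Given the radii, the vectors $(e_j\bX_j,e_j'\bX_j)$ are independent and centered. By Lemma \ref{Lhyp}, they satisfy the kurtosis condition of Lemma \ref{Linv}. Their two components are uncorrelated, and for $j\in I_i$ each has covariance operator
\[
\mathcal C_j=n_i^{-2}(r_j-m_i')^2\ip\Sig{\cdot\,}\Sig+a_j^2\K_1 .
\]
The Hilbert--Schmidt norm of $\mathcal C_j$ is $\lesssim a_j^2+n_i^{-2}$. These norms have maximum $o(\bar c)$ and sum $\Op(\bar c)$. Hence, for fixed $t,t'$, the variable $(tT_n^\circ+t'T_n^{\circ\prime})/\bar c$ has conditional variance $\Op(1)$ and maximal influence $\op(1)$. By Lemma \ref{Linv}, we may replace the vectors by Gaussian ones.

After this replacement the two statistics are conditionally independent. Restoring the centered diagonal terms changes each by a variable of conditional variance $2\sum_j\tr\mathcal C_j^2=\op(\bar c^2)$. Each then has the conditional law of
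\[
\|\sqrt{\bar v}\,Z'\Sig+\sqrt{\bar q}\,\bG_0\|_F^2-\bar v-\bar q\tr\K_1,\qquad\bar v=\sum_i\frac1{n_i^2}\sum_{j\in I_i}(r_j-m_i')^2 .
\]
By \eqref{A3cons}, $\bar v/\bar c\conp\gamma$ and $\bar q/\bar c\conp1$. With \eqref{bootvar}, it follows that $(T_n^*,T_n^{*\prime})/\bar c$ converges in law to two independent copies of $W$.

Let $\Psi$ be the continuous distribution function of $W$. For each $t$, the first two moments of $\PR(T_n^*/\bar c\le t\mid\text{data})$ converge to $\Psi(t)$ and $\Psi(t)^2$. So this conditional distribution function converges to $\Psi$ in probability, and by monotonicity it does so uniformly in $t$. Therefore $\hat\pi_n=1-\Psi(T_n/\bar c)+\op(1)$. Since $T_n/\bar c\cond W$, the limit law of $\hat\pi_n$ is uniform on $(0,1)$. This proves (a).

\emph{Step 3: Power.} By \eqref{A3cons}, $\kappa=\Op(\kappa_0)$ and $\|\bD-\Del\|_F^2=\Op(\kappa_0)$. Moreover,
\[
\big|M_n-\|\bD\|_F^2\big|\le2\kappa,\qquad\|T_n-M_n\|_r\lesssim\varsigma\lesssim\sqrt\kappa\,\|\bD\|_F+\kappa .
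\]
If $\kappa_0=o(\|\Del\|_F^2)$, it follows that $T_n/\|\Del\|_F^2\conp1$. By \eqref{bootvar} and Chebyshev's inequality, $\hat\pi_n=\Op(\kappa_0^2/\|\Del\|_F^4)=\op(1)$. This proves (b).
\end{proof}

\section{Background results}\label{background}

We begin with the moments of the directional part.

\begin{lemma}\label{LK}
Let $\by=\sqrt p\,\Sig_i^{1/2}\bu$ with $p\ge2$. The covariance operator of $\by\by^\top$ is $\K_i$, and $\E(\by^\top\bA\by)^2\le3\ip{\Sig_i}\bA^2$ for positive semidefinite $\bA$. Moreover,
\begin{gather*}
\ip\bA{\K_i\bA}\le2\|\bB_i(\bA)\|_F^2\le2\|\Sig_i\|^2\|\bA\|_F^2,\qquad\|\K_i\|\ge\tfrac12\|\Sig_i\|^2,\qquad\tfrac14w_i^4\le\tr\K_i^2\le4w_i^4,\\
\tr(\K_i\K_l)=\Big(\frac{2p}{p+2}\Big)^2\Big[\Big(\frac12+\frac1{p^2}\Big)\ip{\Sig_i}{\Sig_l}^2+\Big(\frac12-\frac2p\Big)\tr\{(\Sig_i\Sig_l)^2\}\Big].
\end{gather*}
\end{lemma}

\begin{proof}
The first three claims follow from $\E(\bu^\top\bB\bu)^2=\{(\tr\bB)^2+2\tr\bB^2\}/\{p(p+2)\}$ for symmetric $\bB$. For the lower bound on $\|\K_i\|$, take $\bA$ to be the projection onto a leading eigenvector of $\Sig_i$. The trace formula follows by multiplying out, since $\bA\mapsto\mathbf C\bA\mathbf C^\top$ has trace $\{(\tr\mathbf C)^2+\tr\mathbf C^2\}/2$ on the symmetric matrices. The bounds on $\tr\K_i^2$ follow from this formula and $w_i^4/p\le\tr\Sig_i^4\le w_i^4$.
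\end{proof}

The next lemma collects facts on triangular arrays. Part (c) is a version of Raikov's theorem. Point masses count as normal laws.

\begin{lemma}\label{Lsum}
For each $n$, let $\zeta_1,\dots,\zeta_{k_n}$ be i.i.d., with $k_n\to\infty$. Put $\Xi_n=\sum_j\zeta_j$ and $\Theta_n=\sum_j\zeta_j^2$.
\begin{enumerate}[label=(\alph*)]
\item If $\Xi_n$ converges in law, the limit is normal if and only if $\max_j|\zeta_j|\conp0$. For nonnegative summands, a normal limit is constant.
\item If $\Xi_n$ is light, all its subsequential limits are normal and $\max_j|\zeta_j|\conp0$.
\item Let $\Xi_n$ have median zero and let $\gamma\ge0$. Then $\Xi_n\cond\Nor(0,\gamma)$ if and only if $\Theta_n\conp\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\Xi_n$ converges in law, then $\zeta_1\conp0$ and the limit is infinitely divisible \citep[Section XVII.1]{F}. Part (a) is then Khinchin's theorem \citep[\S26]{GK}. An infinitely divisible variable $X$ that is not normal satisfies $\PR(|X|>t)\ge e^{-Ct\log t}$ for some $C$ and all large $t$ \citep[Theorem 26.1]{S}. This gives (b).

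In (c), either statement implies $\max_j|\zeta_j|\conp0$, by (a). Choose $\varepsilon_n\to0$ with $\PR(\max_j|\zeta_j|>\varepsilon_n)\to0$, and put $\zeta_j'=\zeta_j\mathbf1\{|\zeta_j|\le\varepsilon_n\}$. Let $u_n$ and $t_n^2$ be the mean and the variance of $\sum_j\zeta_j'$. The median condition and Chebyshev's inequality give $u_n^2\le3t_n^2$ for large $n$. Thus $\sum_j\zeta_j'^2$ has mean $t_n^2+u_n^2/k_n=(1+o(1))t_n^2$, and its variance is at most $\varepsilon_n^2$ times its mean. So $\Theta_n\conp\gamma$ if and only if $t_n^2\to\gamma$.

Along subsequences with $t_n\to0$, we have $\Xi_n\conp0$. Along subsequences with $t_n$ bounded away from zero, Lindeberg's theorem gives $(\Xi_n-u_n)/t_n\cond\Nor(0,1)$, and the median condition forces $u_n/t_n\to0$. So $\Xi_n\cond\Nor(0,\gamma)$ is also equivalent to $t_n^2\to\gamma$.
\end{proof}

\begin{lemma}\label{Lhyp}
Let $\bu_1,\bu_2,\dots$ be independent and uniform on the unit sphere of $\R^p$, $p\ge2$. Let $f$ be a polynomial in which each monomial involves at most four of these vectors and has degree at most two in each. Then $\E f^4\lesssim(\E f^2)^2$. Moreover, there is a universal $c_0>0$ such that $\PR(|f|\ge\|f\|_2/2)\ge c_0$ and, if $\E f=0$, such that $\PR(\pm f\ge c_0\|f\|_2)\ge c_0$ for both signs.
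\end{lemma}

\begin{proof}
On the sphere, a polynomial of degree at most two is an orthogonal sum of a constant, a linear form and a traceless quadratic form. This gives an orthogonal decomposition $f=\sum_{\mathbf k}f_{\mathbf k}$, where $f_{\mathbf k}$ is homogeneous of degree $k_j\le2$ in $\bu_j$ and at most four $k_j$ are nonzero. Write $\bu_j=\bz_j/|\bz_j|$ with standard normal $\bz_j$, and put
\[
\tilde f=\sum_{\mathbf k}\frac{f_{\mathbf k}(\bz)}{\prod_j\E|\bz_j|^{k_j}} .
\]
Lengths and directions are independent, so $f=\E[\tilde f\mid\bu_1,\bu_2,\dots]$ and the terms of $\tilde f$ are orthogonal. Since $\E|\bz_j|^{2k}\le2(\E|\bz_j|^k)^2$ for $k\le2$, we have $\|\tilde f\|_2\le4\|f\|_2$. A Gaussian polynomial of degree $d$ satisfies $\|\cdot\|_4\le3^{d/2}\|\cdot\|_2$ \citep[Theorem 5.10]{J}. Hence $\|f\|_4\le\|\tilde f\|_4\lesssim\|f\|_2$.

The second claim is the Paley--Zygmund inequality for $f^2$. If $\E f=0$, then $\E f_\pm=\E|f|/2\gtrsim\|f\|_2$ by H\"older's inequality. The last claim is then the Paley--Zygmund inequality for $f_\pm$.
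\end{proof}

We include the short proof of the invariance principle in the form that we use \citep[cf.][]{R,MOO,WX}.

\begin{lemma}\label{Linv}
Let $X_j$ be finitely many independent centered random vectors with $\E\ip b{X_j}^4\le C_0(\E\ip b{X_j}^2)^2$ for all $b$. Let $F$ be a sum of linear forms in the $X_j$ and bilinear forms in the pairs $(X_j,X_k)$, $j<k$. Let the influence $\mathrm{Inf}_j$ be the second moment of the sum of the terms containing $X_j$. Let $F^G$ be the same expression in independent centered Gaussian vectors with the same covariances. Then, for $\varphi\in C_b^3(\R)$ and a constant $C$ depending only on $C_0$,
\[
|\E\varphi(F)-\E\varphi(F^G)|\le C\|\varphi'''\|_\infty\max_j\mathrm{Inf}_j^{1/2}\,\E F^2 .
\]
\end{lemma}

\begin{proof}
Replace the vectors one at a time. At step $j$, the terms containing $X_j$ add up to $\ip{X_j}Y$, where $Y$ is an affine function of the other vectors. Each coordinate of $Y'=\operatorname{Cov}(X_j)^{1/2}Y$ is a constant plus a sum of independent centered variables of bounded kurtosis. Its fourth moment is thus at most a constant times its squared second moment. By Minkowski's inequality,
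\[
\E\ip{X_j}Y^4\le C_0\E|Y'|^4\le C(\E|Y'|^2)^2=C\,\mathrm{Inf}_j^2 .
\]
The same bound holds for the Gaussian substitute of $X_j$. In the Taylor expansions of $\varphi$, the terms up to order two have equal expectations. So step $j$ costs at most $C\|\varphi'''\|_\infty\mathrm{Inf}_j^{3/2}$. Finally, $\sum_j\mathrm{Inf}_j\le2\E F^2$.
\end{proof}

\begin{lemma}\label{Lquad}
Let $Q=\sum_k\{\lambda_k(g_k^2-1)+\mu_kg_k\}$ be a finite sum with independent standard normal $g_k$, and let $\lambda^*=\max_k|\lambda_k|$.
\begin{enumerate}[label=(\alph*)]
\item Along any sequence with $\lambda^*\to0$ and $\Var Q\to\gamma$, we have $Q\cond\Nor(0,\gamma)$.
\item If $\lambda^*\ge\varepsilon>0$, then $\PR(|Q-x|>t)\ge C^{-1}e^{-Ct/\varepsilon}$ for all $x\in\R$ and $t>0$, with $C$ universal.
\item If $\Var Q>0$, then $\sup_x\PR(|Q-x|\le\varepsilon\sqrt{\Var Q})\lesssim\sqrt\varepsilon$ for all $\varepsilon>0$.
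\end{enumerate}
\end{lemma}

\begin{proof}
As $t\lambda_k\to0$, the logarithm of the characteristic function of the $k$th summand equals $-\frac12t^2(2\lambda_k^2+\mu_k^2)\{1+\mathcal O(|t\lambda_k|)\}$. This gives (a).

For (b), suppose $|\lambda_1|\ge\varepsilon$, and condition on all variables except $g=g_1$. Write $Q-x=f(g)$, and let $g'$ be an independent copy of $g$. Then
\[
f(g)+f(-g)-f(g')-f(-g')=2\lambda_1(g^2-g'^2).
\]
Therefore $4\PR(|f(g)|>t)\ge\PR(g'^2\le1)\,\PR(g^2>1+2t/\varepsilon)$, and (b) follows.

Part (c) is the inequality of \citet[Theorem 8]{CW} for degree two.
\end{proof}

\end{document}
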